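\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{asA}{Assumption A}
\newtheorem*{asB}{Assumption B}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\ep}{\hfill\ensuremath{\Box}\medskip}

\begin{document}
\title[Non-uniqueness in inverting the Markovian projection]{Non-uniqueness in the inversion of the Markovian projection and in the calibration of local stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the McKean--Vlasov equations which invert the Markovian projection can have many solutions. We construct a variance process, independent of the driving Brownian motion and bounded above and below by positive constants, for which the calibrated local stochastic volatility equation has a continuum of strong solutions with distinct laws. The same process works for every smooth non-degenerate local volatility, including that of Black and Scholes. Its upper bound can be traded for paths that are smooth up to time zero. We also give smooth coefficients for which the equation of Lacker, Shkolnikov and Zhang has three stationary solutions, which answers their uniqueness question in the negative.
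\end{abstract}

\maketitle

\section{Introduction}

The Markovian projection of \textsc{Gy\"ongy} \cite{Gy} (see also \textsc{Brunick} and \textsc{Shreve} \cite{BS}) replaces an It\^o process $\mathrm dX_t=b_t\dd t+\sigma_t\dd W_t$ by a diffusion with the same fixed-time marginals. The drift and squared volatility of that diffusion are $\E[b_t|X_t=x]$ and $\E[\sigma_t^2|X_t=x]$. To invert the projection, one multiplies the coefficients of a given diffusion by random factors and divides each factor by its conditional expectation given the current state. We ask whether the resulting stochastic differential equations (SDEs) determine a single process, and we find that in general they do not.

The best known of these equations is the calibrated local stochastic volatility (LSV) model
\begin{equation}\label{lsv}
\mathrm dS_t=S_t\,\sigma(t,S_t)\sqrt{\frac{V_t}{\E[V_t|S_t]}}\dd W_t,\qquad S_0=s_0.
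\end{equation}
Here $V$ is a given positive variance process, and $S$ is meant to have the marginals of
\[
\mathrm d\widehat S_t=\widehat S_t\,\sigma(t,\widehat S_t)\dd W_t,\qquad \widehat S_0=s_0.
\]
We take $V$ independent of the Brownian motion $W$. A \emph{strong solution} of \eqref{lsv} is a positive continuous solution adapted to the augmented filtration of $(V,W)$. Its \emph{leverage function} is $\sigma\sqrt G$, where $G(t,x)=1/\E[V_t|S_t=x]$.

\begin{asB}
We have $s_0>0$. The function $(t,y)\mapsto\sigma(t,e^y)$ is smooth on $[0,\infty)\times\R$, bounded together with all its derivatives, and bounded below by a positive constant.
\end{asB}

\begin{theorem}\label{thm1}
In each of the two cases below there is a process $V$, with at most two possible values at each time, that has the listed properties.
\begin{enumerate}[\rm(i)]
\item $V$ is bounded above and below by positive constants, and its paths are smooth on $(0,\infty)$.
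\item $V$ is bounded below by a positive constant and $\sup_t\E[V_t]<\infty$. Almost every path is smooth on $[0,\infty)$ and equals $1$ near $t=0$.
\end{enumerate}
For this $V$, every $(s_0,\sigma)$ satisfying Assumption B, and every $T>0$, the SDE \eqref{lsv} has strong solutions $S^\vartheta$, $\vartheta\in[\frac14,\frac34]$, with pairwise distinct laws on $C([0,T])$. Each satisfies $S^\vartheta_t\stackrel d=\widehat S_t$ for all $t$ and has a leverage function that is smooth on $(0,\infty)^2$.
\end{theorem}

Our second result concerns the time-homogeneous system of \textsc{Lacker}, \textsc{Shkolnikov} and \textsc{Zhang} \cite{LSZ}, driven by independent Brownian motions $W^1,W^2$:
\begin{equation}\label{lsz}
\begin{cases}
\;\mathrm dX_t=b_1(X_t)\frac{h(Y_t)}{\E[h(Y_t)|X_t]}\dd t+\sigma_1(X_t)\frac{f(Y_t)}{\sqrt{\E[f^2(Y_t)|X_t]}}\dd W^1_t,\\[2pt]
\;\mathrm dY_t=b_2(Y_t)\dd t+\sigma_2(Y_t)\dd W^2_t.
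\end{cases}
\end{equation}
They work under the following hypothesis.

\begin{asA}
All coefficients are measurable. For some $c,C>0$, one has $xb_i(x)\le C-cx^2$ and $|b_i(x)|\le C(1+|x|)$, $i=1,2$. The functions $\sigma_1,\sigma_2,f,h$ are bounded above and below by positive constants, and $\sigma_1,\sigma_2,f$ have bounded derivatives.
\end{asA}

They prove that a stationary solution exists and that all stationary solutions are strong \cite[Theorem 1.3]{LSZ}. They prove uniqueness when $h\equiv f^2$ \cite[Theorem 1.4]{LSZ}, and they leave uniqueness under Assumption A alone as an open problem.

\begin{theorem}\label{thm2}
There are smooth coefficients satisfying Assumption A, with $f\equiv\sigma_2\equiv1$, for which \eqref{lsz} has three stationary strong solutions with pairwise distinct laws of $(X_0,Y_0)$.
\end{theorem}

Earlier work on these equations has aimed at positive results. \textsc{Abergel} and \textsc{Tachet} \cite{AT} solve the forward equation for short times under a smallness condition. \textsc{Jourdain} and \textsc{Zhou} \cite{JZ} prove weak existence for finite-state factors under a condition on their range, which always holds for two states. \textsc{Djete} \cite{Dj} obtains existence for a variant whose volatility involves the marginal density. Uniqueness is known for regularized equations: \textsc{Bayer}, \textsc{Belomestny}, \textsc{Butkovsky} and \textsc{Schoenmakers} \cite{BBBS} replace the conditional expectation by a kernel regression, and \textsc{Mustapha} \cite{Mu} treats a time-independent factor of small range. The well-posedness of \eqref{lsv} is described as largely open in \cite{FJWZ}. We know of no earlier example of non-uniqueness for \eqref{lsv} or \eqref{lsz}. For other McKean--Vlasov equations, non-uniqueness can be produced by irregular coefficients \cite{BNP} or, in stationarity, by a suitably chosen interaction \cite{HT}. Here the coefficients are smooth, the interaction is dictated by the projection, and all solutions have the same marginals for $S$, respectively $X$ and $Y$.

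\subsection{Consequences for local stochastic volatility modeling}

In practice $\sigma$ is the local volatility of \textsc{Dupire} \cite{Du}, so that a solution of \eqref{lsv} reproduces all European option prices \cite{Lip}. The leverage function is computed numerically, for instance by the particle method of \textsc{Guyon} and \textsc{Henry-Labord\`ere} \cite{GHL} or by fixed-point iteration \cite{BBHS}. The resulting model is then used to price exotic options.

Theorem \ref{thm1} shows that this last step is not justified in general. Even for a flat smile and zero correlation, the variance process and the European prices need not determine the leverage function or the prices of path-dependent claims. A uniqueness theorem must therefore assume more than boundedness of $V$, and more than smoothness of its paths. Our variance processes are built for the purpose. We make no claim about standard ones, such as those of Heston or Bergomi.

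The mechanism is as follows. Suppose a rare group of paths has a very large variance. Calibration then forces this group to carry all the local time of the marginal flow wherever the group is present. We use this to apply a projection to the law of one part of the group, while the constraint hands the complementary component to another part. Two non-commuting projections are available, and the pieces can be recombined with a gain of $5/4$. Repeating this and then applying a threshold, we copy one bit of information, with error correction, from one time scale to the next. When this is done at all scales down to $t=0$, the initial condition does not determine the bit.

Several ideas are borrowed. Deriving non-uniqueness from an instability in logarithmic time is the strategy proposed by \textsc{Jia} and \textsc{\v Sver\'ak} \cite{JS} for the Navier--Stokes equations. Replacing a potential by its chords goes back to \textsc{Chacon} and \textsc{Walsh} \cite{CW}. The convex envelope in Lemma \ref{ideal} is a relative of the formula in \cite{BHN} for the shadow measure of \cite{BJ}. Our use of \eqref{inter} is an instance of compensated compactness \cite{Ta}. The compactness estimates in Section \ref{sec4} are those of \cite{LSZ}.

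\subsection{Outline of the paper}

Section \ref{sec2} solves the forward equation from positive times and analyzes it when a rare group has a large variance. Section \ref{sec3} builds the amplifier and the process $V$, and proves Theorem \ref{thm1}. Section \ref{sec4}, which can be read independently, proves Theorem \ref{thm2} by reduction to a map of $\R^3$.

\section{Ingredients for the proof of Theorem \ref{thm1}}\label{sec2}

We write $\varphi$ for the standard normal density, $\delta_z$ for a Dirac mass, and $\conv J$ for the largest convex minorant of $J$. Assumption B is in force in this section and the next.

\subsection{The Fokker--Planck system for a two-valued variance}

Let $m(t,\cdot)$ be the density of $\widehat S_t$, which is smooth and positive on $(0,\infty)^2$. Put $a=x^2\sigma^2m$ and $\varsigma=s_0\sigma(0,s_0)$, and extend $m,a$ by zero to $x\le0$. The parametrix construction for $\log\widehat S$ \cite[Chapter 1]{Fr} gives Gaussian upper bounds and the leading term at small times. Consequently, as $t\downarrow0$,
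\[
\omega(t):=\sup_{r\le t,\;z\in\R}\Big(\big|\varsigma\sqrt r\,m(r,s_0+\varsigma\sqrt r z)-\varphi(z)\big|+\big|\varsigma^{-1}\sqrt r\,a(r,s_0+\varsigma\sqrt rz)-\varphi(z)\big|\Big)\to0.
\]

Our variance will be a function of time and of a random \emph{label}. A \emph{phase} consists of an interval $I=[t',t'']\subset(0,\infty)$, a finite set of labels with a subset $A$, and a smooth function $\lambda:I\to(0,\infty)$ equal to $1$ near both ends of $I$. During the phase the label $j$ is constant. The variance is $v_j=\lambda$ if $j\in A$, and $v_j=1$ otherwise.

A \emph{configuration} at time $t$ is a family $(p_j)$ of non-negative functions with sum $m(t,\cdot)$. A set of labels used as a subscript denotes a sum over that set. The forward equation of \eqref{lsv} during a phase is
\begin{equation}\label{fp}
\partial_tp_j=\tfrac12\partial_{xx}\big(x^2\sigma^2v_jG\,p_j\big),\qquad G=\frac m{m+(\lambda-1)p_A}.
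\end{equation}

\begin{lemma}\label{flow}
Every configuration at time $t'$ extends to a solution of \eqref{fp} on $I$, consisting of configurations, such that:
\begin{enumerate}[\rm(i)]
\item $G$ is smooth and equals $1$ near the ends of $I$. Each nonzero $p_j$ is smooth and positive for $t>t'$, $x>0$.
\item $p_j$ is the flow of marginals of $\mathrm dS_t=S_t\sigma\sqrt{v_jG}\dd W_t$, started from $p_j(t')$.
\item The final configuration is a weakly continuous function of the initial one.
\end{enumerate}
\end{lemma}

\pf Let $\phi_\lambda(r)=\lambda r/(1+(\lambda-1)r)$ on $[0,1]$, and $\phi_\lambda(r)=r$ elsewhere. The tail function $F(t,x)=\int_x^\infty p_A$ has to solve the closed equation
\[
\partial_tF=-\tfrac12\partial_x\big(a\,\phi_\lambda(-F_x/m)\big).
\]
The slopes of $\phi_\lambda$ are bounded above and below by positive constants. We may thus apply the existence and uniqueness theorem for monotone evolution equations \cite[Chapter 2]{Lio} in $L^2=L^2(0,\infty)$, with energy space $\mathbb V=\{F\in L^2:xF_x\in L^2\}$. It gives a unique solution in $L^2(I;\mathbb V)\cap C(I;L^2)$. Two solutions satisfy
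\begin{equation}\label{contr}
\|F-\widetilde F\|_{L^2}^2(t)+c\int_{t'}^t\|x(F_x-\widetilde F_x)\|_{L^2}^2\le\|F-\widetilde F\|_{L^2}^2(t').
\end{equation}

The same theorem solves the linear equation $\partial_tF=\frac12\partial_x(x^2\sigma^2gF_x)$ for measurable $g$ bounded above and below by positive constants. By the energy estimate, its solution in $C(I;L^2)$ depends continuously on $F(t')$ and on $g$, under local convergence in measure with uniform bounds. If $g(t,e^y)$ is smooth with bounded derivatives, the solution is the tail function of $\mathrm dS_t=S_t\sigma\sqrt g\dd W_t$. By mollifying $g$, we see that the linear equation always preserves the non-negativity and the mass of $-F_x$. We also see that the probabilistic representation holds whenever $g$ is smooth.

Put $p_A=-F_x$ and $r=p_A/m$. The tails of $p_A$ and of $m-p_A$ solve the linear equation with $g=\phi_\lambda(r)/r$ and $g=(1-\phi_\lambda(r))/(1-r)$, respectively. Hence $0\le r\le1$, and these two coefficients are $\lambda G$ and $G$. Define $p_j$ by the linear equation with $g=v_jG$. By uniqueness, the $p_j$ add up to $p_A$ over $A$ and to $m-p_A$ over its complement.

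Difference quotients in the equation for $F$ give $\partial_xp_A\in L^2_{\rm loc}$. So $p_A$ is a locally bounded weak solution of a scalar, locally uniformly parabolic equation with smooth coefficients. It is therefore smooth \cite[Chapter V]{LSU}. Linear regularity and the strong maximum principle now give (i), and (ii) follows. Weak convergence of initial configurations implies $L^2$ convergence of their tails. Then \eqref{contr} gives local convergence of $G$ in measure, and (iii) follows. \ep

\subsection{Rescaling and ideal executions}

Given small $t_*,\eta>0$, we use the variables
\begin{equation}\label{scale}
x=s_0+\varsigma\sqrt{t_*}\,z,\qquad t=t_*(1+\eta s),
\end{equation}
and measure probabilities in units of $\eta$. Thus we put $\mu_j=\varsigma\sqrt{t_*}\,p_j/\eta$, $\widehat m=\varsigma\sqrt{t_*}\,m$ and $\alpha=\varsigma^{-1}\sqrt{t_*}\,a$. With primes denoting derivatives in $z$, equation \eqref{fp} becomes
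\begin{equation}\label{resc}
\partial_s\mu_j=\tfrac12u_j'',\qquad u_j=\alpha\,\frac{v_j\eta\mu_j}{\widehat m+(\lambda-1)\eta\mu_A}.
\end{equation}
For every set $B$ of labels, $\eta\mu_B\le\widehat m$ and $0\le u_B\le\alpha$. The \emph{potential} of the label $j$ is
\[
U_j(s,z)=\int\big(|z-y|-|y|\big)\mu_j(0,y)\dd y+\int_0^su_j(s',z)\dd s'.
\]
It is convex in $z$, with $U_j''=2\mu_j$ and $\partial_sU_j=u_j$. Its Lipschitz constant in $z$ is at most the mass of $\mu_j$. For $\psi\in C_c^\infty$, integration by parts gives
\begin{equation}\label{inter}
\frac{\mathrm d}{\mathrm ds}\int\psi\,U_A'U_B'=-2\int\psi\,(u_A\mu_B+u_B\mu_A)-\int\psi'\,(u_AU_B'+u_BU_A').
\end{equation}

A \emph{program} is a finite set of labels, called \emph{cells}, with \emph{weights} $w_j>0$, together with a finite list of \emph{runs} $(A_i,\tau_i)$. Here $A_i$ is a set of cells and $\tau_i>0$. An \emph{execution} is a solution of \eqref{resc} over consecutive phases of rescaled lengths $\tau_i$, such that:
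\begin{itemize}
\item each cell $j$ has mass at most $w_j$ (other labels, of any mass, may be present);
\item in the $i$-th phase $A=A_i$ and $\lambda\ge1$;
\item $\lambda$ equals a constant $\Lambda$ outside two end pieces of each phase, each of rescaled length at most $e$.
\end{itemize}
Any $(s_0,\sigma,t_*,\eta)$ and any starting time are allowed. The \emph{defect} of the execution is
\[
\eta+(\Lambda\eta)^{-1}+e+\|\alpha-\varphi\|_\infty+\|\widehat m-\varphi\|_\infty.
\]
An \emph{ideal execution} is a locally uniform limit of the potentials of the cells along executions with defect tending to zero. For such a limit we again write $\mu_j=U_j''/2$, which is now a measure, and $u_j=\partial_sU_j$. Note that $0\le u_B\le\varphi$ for each set $B$ of cells.

We metrize the measures of mass at most $w_j$ by vague convergence. This is the same as locally uniform convergence of potentials modulo affine functions. The Arzel\`a--Ascoli theorem gives the following principle.

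\medskip\noindent
\textbf{(C)} \emph{Suppose all ideal executions that start in a closed set $\mathcal C$ end in an open set $\mathcal O$. Then so do all executions of sufficiently small defect that start sufficiently close to $\mathcal C$.}

\begin{lemma}\label{ideal}
Consider a run $(A,\tau)$ of an ideal execution, with time counted from its start. Let $B\subset A$.
\begin{enumerate}[\rm(i)]
\item The cells outside $A$ do not change.
\item $U_A(s)=\conv\big(U_A(0)+s\varphi\big)$ for $s\le\tau$.
\item $\int\big(U_B(\tau)-U_B(0)\big)\dd\mu_A(\tau)\le w_B\tau$.
\item Suppose that, during some time interval, $\mu_A(s)$ has no mass in $(z-d,z+d)\setminus\{z\}$ and $\partial_sU_A(s,z)=\varphi(z)$. Then, for a.e.\ $s$ in that interval,
\[
\mu_A(s,\{z\})\,\partial_sU_B(s,z)=\varphi(z)\,\mu_B(s,\{z\}).
\]
\end{enumerate}
\end{lemma}

\pf The end pieces change each potential by at most $2e\|\alpha\|_\infty$, so we may assume $\lambda\equiv\Lambda$. For $j\notin A$ we have $u_j\le\alpha\eta\mu_j/\widehat m$. The integral of $u_j$ over a fixed compact set is therefore $O(\eta w_j)$, which proves (i). Before passing to the limit, \eqref{resc} also gives
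\begin{equation}\label{compl}
0\le(\alpha-u_A)\mu_B\le(\alpha-u_A)\mu_A\le\frac{\alpha\widehat m}{\Lambda\eta},\qquad u_A\mu_B=u_B\mu_A.
\end{equation}

(ii) It suffices to treat $s=\tau$. The inequality ``$\le$'' holds because $U_A(\tau)$ is convex and $u_A\le\varphi$. For the converse, let $\overline U=\conv(U_A(0)+\tau\varphi)$. The function $(1-s/\tau)U_A(0)+(s/\tau)\overline U$ is convex in $z$, and its derivative in $s$ is at most $\varphi$. Mollify it in $z$ at scale $\varepsilon$ and add $\varepsilon z^2-3\varepsilon s$. The result $\underline U$ satisfies $\underline U''\ge2\varepsilon$ and $\partial_s\underline U\le\varphi-2\varepsilon$.

Let $\widetilde U$ be the potential of $A$ in an approximating execution. Suppose the maximum of $\underline U-\widetilde U$ over $[0,\tau]\times[-R,R]$ is attained off the parabolic boundary. At that point $\widetilde U''\ge2\varepsilon$. For small defect, \eqref{compl} then yields $\partial_s\widetilde U\ge\varphi-\varepsilon>\partial_s\underline U$, which is impossible at such a maximum. On the parabolic boundary, $\underline U-\widetilde U\le\tau\varphi(R)+C_R\varepsilon+o(1)$. Letting the defect, then $\varepsilon$, and then $1/R$ tend to zero gives $U_A(\tau)\ge\overline U$.

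(iii) Along the approximating sequence, $U_A'$ and $U_B'$ converge boundedly almost everywhere, and $u_A,u_B$ converge weakly-$*$. By \eqref{compl}, we can pass to the limit in \eqref{inter} and obtain
\begin{equation}\label{interlim}
\frac{\mathrm d}{\mathrm ds}\int\psi\,U_A'U_B'=-4\int\psi\varphi\dd\mu_B-\int\psi'\,(u_AU_B'+u_BU_A').
\end{equation}
Put $D_A=U_A(\tau)-U_A(0)$ and $D_B=U_B(\tau)-U_B(0)$. Both lie between $0$ and $\tau\varphi$. The increment of $U_A'U_B'$ over $[0,\tau]$ equals $D_B'U_A'(\tau)+D_A'U_B'(0)$. Integrating \eqref{interlim} in time and by parts in space, we find for $0\le\psi\le1$ that
\[
2\int\psi D_B\dd\mu_A(\tau)+2\int\psi D_A\dd\mu_B(0)\le4\varphi(0)w_B\tau+C\int|\psi'|\varphi.
\]
Let $\psi\uparrow1$ and use $2\varphi(0)<1$.

(iv) Since $\mu_B\le\mu_A$, both potentials are affine on either side of $z$, with coefficients that are Lipschitz in $s$. For $\psi$ supported in $(z-d,z+d)$, the computation giving \eqref{inter} thus applies directly to the limit. Comparing it with \eqref{interlim} yields
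\[
u_A(z)\mu_B(\{z\})+u_B(z)\mu_A(\{z\})=2\varphi(z)\mu_B(\{z\}).
\]
Now use $u_A(z)=\varphi(z)$. \ep

The function $\varphi$ is strictly concave on $[-1,1]$. For $[z-d,z+d]\subset[-1,1]$ we set
\[
\gamma(z,d)=\frac{2\varphi(z)-\varphi(z-d)-\varphi(z+d)}{2d}>0.
\]

\begin{lemma}\label{three}
In an ideal run $(A,\tau)$ the following hold.
\begin{enumerate}[\rm(i)]
\item If $\mu_A(0,\{y\})\ge M\ge\tau$, then $U_A(s,y)=U_A(0,y)+s\varphi(y)$ and $\mu_A(s,\{y\})\ge M-s$ for $s\le\tau$.
\item Suppose the hypothesis of {\rm(i)} holds at $y=z\pm d$, and $\mu_A(0)$ gives mass at most $w$ to $(z-d,z+d)\setminus\{z\}$. Let $\beta=\int(1-|y-z|/d)_+\,\mu_A(0,\mathrm dy)$ and $\gamma=\gamma(z,d)$. Then, for $C_0w\le s\le\tau$, the restriction of $\mu_A(s)$ to $(z-d,z+d)$ is $(\beta-\gamma s)_+\delta_z$. If also $\beta\ge\gamma s$, then $U_A(s,z)=U_A(0,z)+s\varphi(z)$. Here $C_0$ depends only on $(z,d)$.
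\end{enumerate}
\end{lemma}

\pf Let $J=U_A(0)+s\varphi$. Since $|\varphi'|\le1$, the convex function $U_A(0)+s\varphi(y)-s|\cdot-y|$ lies below $J$ and touches it at $y$. It therefore touches $\conv J$ from below at $y$, which gives (i).

In (ii), $\conv J=J$ at $z\pm d$. Hence on $[z-d,z+d]$ the envelope is that of the restriction of $J$. On either half of this interval, let $\rho$ denote the distance to the endpoints of that half. There $U_A(0)$ minus its chord is at least $-2w\rho$, while $\varphi$ minus its chord is at least $c\rho$ for some $c>0$. For $s\ge2w/c$, the function $J$ thus lies above both of its chords. The envelope is then determined by the values of $J$ at $z-d,z,z+d$, whose second difference is $2d(\beta-\gamma s)$. \ep

\subsection{Two elementary programs}

Write $\mathsf r_\rho=\frac12(\delta_\rho+\delta_{-\rho})$. The first program manufactures these measures.

\begin{lemma}\label{ring}
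Let $\rho\in(0,1]$ and $w>0$. For each $c>0$ there is a program with two cells $H,B$ such that the following holds. In the ideal executions starting from $\mu_H=c\varphi$ and $\mu_B=w\delta_0$, the final $\mu_B$ tends to $w\mathsf r_\rho$ as $c\to\infty$, uniformly over these executions.
\end{lemma}

\pf Let $\Upsilon$ be even with $\Upsilon''=2\varphi$. First run $H$ alone for the time $\tau=c\Upsilon'(\rho)/(\rho\varphi(\rho))$. The even function $J=c\Upsilon+\tau\varphi$ satisfies $J'(0)=J'(\rho)=0$. Its second derivative $(2c+\tau(z^2-1))\varphi$ changes sign at most once on $(0,\infty)$, from negative to positive, so it does so in $(0,\rho)$. Hence $\conv J=J(|z|\vee\rho)=:c\Gamma$. The function $\Gamma$ does not depend on $c$, is constant on $[-\rho,\rho]$, and has $\Gamma''>0$ outside that interval.

Next run $A=\{H,B\}$ for the time $\tau'=w\rho/(\varphi(0)-\varphi(\rho))$. The function $w|z|+\tau'\varphi$ is concave on $[0,\rho]$ and on $[-\rho,0]$, and takes the same value at $0$ and $\pm\rho$. So $c\Gamma+w|z|+\tau'\varphi$ lies above its chord on $[-\rho,\rho]$, and its envelope is affine there. Thus $\mu_A(\tau')$, and with it $\mu_B(\tau')$, has no mass in $(-\rho,\rho)$.

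As $c\to\infty$, we have $\mu_A(\tau')/c\to\Gamma''/2$ vaguely. By Lemma \ref{ideal}(iii), every limit point of $U_B(\tau')$ equals $w|z|$ for $|z|\ge\rho$. It is affine in between, so it is $w(|z|\vee\rho)$, the potential of $w\mathsf r_\rho$. \ep

For a measure $\mu$ with potential $U$, define $\Delta(\mu)=(\Delta_1,\Delta_2)$ and $\ell(\mu)$ by
\begin{gather*}
\Delta_1=U(\tfrac12)+U(-\tfrac12)-2U(0),\qquad \Delta_2=U(1)+U(-1)-U(\tfrac12)-U(-\tfrac12),\\
\ell(\mu)=\tfrac12(\Delta_1+\Delta_2)=\int(1-|z|)_+\dd\mu.
\end{gather*}
The second program splits $\Delta$ along either of the projections
\[
P=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad Q=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]

\begin{lemma}\label{split}
Let $\Pi\in\{P,Q\}$, let $\varepsilon>0$, and let $B$ be a set of cells of total weight $w$. There are a set $H$ of three new cells, a time $\tau$ and a vector $k\in\R^2$ with the following property. If the new cells start from certain multiples of $\delta_0,\mathsf r_{1/2},\mathsf r_1$, then, whatever $\mu_B(0)$ is, each ideal run $(B\cup H,\tau)$ satisfies
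\[
\big|\Delta(\mu_B(\tau))-\Pi\Delta(\mu_B(0))\big|\le\varepsilon,\qquad\big|\Delta(\mu_H(\tau))-(I-\Pi)\Delta(\mu_B(0))-k\big|\le\varepsilon.
\]
\end{lemma}

\pf Consider the five sites $0,\pm\frac12,\pm1$. Call $\pm\frac12$ \emph{soft} if $\Pi=P$, and call $0$ soft if $\Pi=Q$. The other sites are \emph{hard}. Replacing the value of a potential at each soft site by the mean of its two neighboring values acts on $\Delta$ as $\Pi$.

Let $\mu_H(0)$ have mass $c$ at each soft site and mass $M$ at each hard site. Put $A=B\cup H$ and $\gamma=\gamma(z,\frac12)$, which is the same for all soft sites $z$. Take $\tau=(1-\varepsilon_1)c/\gamma$ with $\varepsilon_1\in(0,1)$, and assume $M>\tau>s_1:=C_0w$.

By Lemma \ref{three}, $U_A(\tau)=U_A(0)+\tau\varphi$ at all five sites. Hence $\Delta(\mu_A(\tau))=\Delta(\mu_B(0))+k$ for a fixed $k$, and the second estimate follows from the first.

At a hard site $y$, Lemmas \ref{ideal}(iii) and \ref{three}(i) give
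\[
0\le U_B(\tau,y)-U_B(0,y)\le\varepsilon_2:=w\tau/(M-\tau).
\]
At a soft site $z$, put $g(s)=U_B(0,z-\frac12)+U_B(0,z+\frac12)-2U_B(s,z)$. For $s\in[s_1,\tau]$, the only mass of $\mu_A(s)$ in $(z-\frac12,z+\frac12)$ is an atom at $z$. Its size is $\beta-\gamma s$, where $\beta\in[c,c+w]$. Therefore $g(s)\le\mu_B(s,\{z\})\le g(s)+2\varepsilon_2$. Since $\gamma\le2\varphi(z)$, Lemma \ref{ideal}(iv) yields $g'\le-\gamma g_+/(\beta-\gamma s)$. So $g_+/(\beta-\gamma s)$ is non-increasing, and
\[
-2\varepsilon_2\le g(\tau)\le w\,\frac{\varepsilon_1c+w}{c-\gamma s_1}.
\]
Choose $\varepsilon_1$ small, then $c$ large, then $M$ large. \ep

\subsection{Storage}

Between executions we keep the cells almost at rest by giving them a small variance.

\begin{lemma}\label{store}
Consider a phase contained in $[t_*,2t_*]$ in which $A$ has rescaled mass at most a fixed number $w$. Suppose $\lambda=\kappa\in(0,1)$ outside two end pieces of rescaled length at most $\kappa$. As $\kappa+\eta+\omega(2t_*)\to0$, the change of the potential of each label in $A$ during the phase tends to zero locally uniformly.
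\end{lemma}

\pf The end pieces contribute $O(\kappa)$. The rest of the phase has rescaled length at most $1/\eta$. On it, $u_A=\alpha\kappa r/(1-r+\kappa r)$ with $r=\eta\mu_A/\widehat m$. Thus $u_A\le\alpha r$. Distinguishing $r\le\frac12$ from $r>\frac12$ gives also $u_A\le2\alpha\kappa r+2ru_A$. On a fixed compact set of $z$, the functions $\alpha$ and $\widehat m$ are eventually bounded above and below by positive constants. There
\[
u_A\le C\eta\mu_A,\qquad u_A\le C\kappa\eta\mu_A+C\eta\,u_A\mu_A.
\]
Fix $0\le\psi\in C_c^\infty$. The first bound gives $\iint|\psi'|u_A\le C$. Hence \eqref{inter} with $B=A$ gives $\iint\psi u_A\mu_A\le C$. The second bound now yields $\iint\psi u_A\le C(\kappa+\eta)$. The increment of each potential is non-negative, uniformly Lipschitz, and at most $\int u_A\dd s$. The claim follows. \ep

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{A program that copies one bit}

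Fix $q=8/7$.

\begin{proposition}\label{bit}
There are a program and a number $\varepsilon_0>0$ with the following properties. The program has an input cell and an output cell, both of weight $1$. Each cell $j$ other than the input is either \emph{atomic}, with prescribed initial measure $w_j\delta_0$, or \emph{Gaussian}, with prescribed initial measure $w_j\varphi$. The output is the only cell that belongs to the last run but not to the preceding one. Let
\[
\theta=\int(1-|z|)_+\dd\mu_{\rm in}\ \text{ at the start},\qquad\theta'=\int(1-|z|/q)_+\dd\mu_{\rm out}\ \text{ at the end}.
\]
Consider an execution of defect at most $\varepsilon_0$ whose atomic and Gaussian cells start within $\varepsilon_0$ of their prescribed measures. Then
\[
\theta\le\tfrac14\ \Longrightarrow\ \theta'<\tfrac15,\qquad\qquad\theta\ge\tfrac34\ \Longrightarrow\ \theta'>\tfrac45.
\]
\end{proposition}

\pf In the first two steps we consider ideal executions, and we also allow cells that start from multiples of $\mathsf r_{1/2}$ or $\mathsf r_1$. By Lemma \ref{ideal}(i), each cell keeps its measure while it is not being run.

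\smallskip\noindent\emph{Step 1: amplification.} Let $R$ be a set of cells, and write $\ell=\ell(\mu_R)$. A \emph{round} consists of four applications of Lemma \ref{split}, with the same $\varepsilon$. The table gives the resulting values of $\Delta$. They hold up to additive constants that depend only on the program, and up to errors at most $C\varepsilon$ with an absolute constant $C$.
\[
\begin{array}{c|c|c|l}
\Pi&\text{applied to}&\text{new cells}&\text{result}\\\hline
P&R&H_1&R:(\ell,\ell)\\
Q&R&H_2&R:(0,\ell),\quad H_2:(\ell,0)\\
P&R&H_3&R:(\ell/2,\ell/2),\quad H_3:(-\ell/2,\ell/2)\\
Q&H_3&H_4&H_3:(0,\ell/2)
\end{array}
\]
For $R'=R\cup H_2\cup H_3$ the entries add up to $(3\ell/2,\ell)$. Thus $\ell(\mu_{R'})=\frac54\ell$, up to a constant and an error $C\varepsilon$.

Let $\gamma=\gamma(0,1)$. Choose $n$ so that $K=(5/4)^n$ satisfies $K/4-1\ge8/\gamma$. Starting from the input cell, perform $n$ rounds, each on the set produced by the previous one. If $\varepsilon$ is small enough in terms of $n$, we obtain a set $R$ and a constant $b$ such that
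\[
|\ell(\mu_R)-K\theta-b|\le1\quad\text{for every input}.
\]

\smallskip\noindent\emph{Step 2: threshold.} Take $\tau\ge C_0w_R$ so large that $c=\gamma\tau-b-K/2>0$. Let $H$ be a set of new cells with mass $c$ at $0$ and mass $\tau+1/\gamma$ at each of $\pm1$. Run $R\cup H$ for the time $\tau$. By Lemma \ref{three}, its measure on $(-1,1)$ becomes $x\delta_0$, where $x=(\ell(\mu_R)-b-K/2)_+$. Hence $x=0$ if $\theta\le\frac14$, and $x\ge8/\gamma$ if $\theta\ge\frac34$.

Now add the output cell, which starts from $\delta_0$, and run the enlarged set for the time $1/\gamma$. By Lemma \ref{three} with $w=0$, its final measure on $(-1,1)$ is again $x\delta_0$.

If $x=0$, the output has no mass in $(-1,1)$, so $\theta'\le1-1/q=\frac18$. If $x\ge8/\gamma$, Lemma \ref{ideal}(iii) shows that the potential $U$ of the output increases by at most $\frac18$ at $z=0$. Its values at $\pm q$ do not decrease. Therefore
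\[
\theta'=q^{-1}\big(\tfrac12U(q)+\tfrac12U(-q)-U(0)\big)\ge\tfrac78.
\]

\smallskip\noindent\emph{Step 3: supply.} By (C), the two conclusions persist, as $\theta'\le\frac16$ and $\theta'\ge\frac56$, for ideal executions whose auxiliary cells start close enough to their prescribed measures. For each cell that should start from a multiple of $\mathsf r_{1/2}$ or $\mathsf r_1$, put in front a program from Lemma \ref{ring} that achieves this accuracy. All cells other than the input are now atomic or Gaussian. A second application of (C) finishes the proof. \ep

\subsection{The variance process}

Fix the program of Proposition \ref{bit}. We use two parameters: an integer $L$, and a number $\kappa>0$ that is small in terms of $L$. Put $t_n=q^{-2n}$ and
\[
\eta_n=\kappa\ \text{ in case (i)},\qquad\eta_n=\kappa(1+\kappa n)^{-2}\ \text{ in case (ii)},\qquad\Lambda_n=(\kappa\eta_n)^{-1}.
\]
For each $n\ge1$, the $n$-th \emph{kit} is a copy $\{(n,j)\}$ of the cells other than the input. There is one further label, $0$, called the \emph{reservoir}.

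The label process $Y$ is a right-continuous Markov chain on $(0,\infty)$, independent of $W$. It moves only at the times $t_k$, $k\ge1$, in two steps.
\begin{enumerate}
\item All cells of the kit $k+2$ are emptied into the reservoir.
\item From the reservoir, the chain moves at random to the Gaussian cells of the kit $k$ and, if $k>L$, to the atomic cells of the kit $k-L$. The transition probabilities are chosen so that each such cell $(n,j)$ receives probability $\eta_nw_j$.
\end{enumerate}
At time $t_k$ the occupied cells belong to the kits $k-L,\dots,k+1$. Their total probability is at most $C_L\eta_k$, so the transitions are possible for small $\kappa$. The prescribed marginals are consistent with the transitions, and $Y$ exists by Kolmogorov's extension theorem.

For $n\ge1$ we divide $[t_n,t_{n-1}]$ into phases, using \eqref{scale} with $t_*=t_n$ and $\eta=\eta_n$.
\begin{itemize}
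\item First comes \emph{stage $n$}, which consists of the runs of the program with $\Lambda=\Lambda_n$. It uses the kit $n$, and its input cell is the output cell of the kit $n+1$.
\item The remaining time is a storage phase. Here $A$ is the set of all labels other than $0$, and $\lambda=\kappa$ outside the end pieces.
\end{itemize}
All end pieces have rescaled length $\kappa$. On them $\lambda$ interpolates smoothly and monotonically, and it equals $1$ near the ends of the phase. We set $V_t=\lambda(t)$ if $Y_t\in A$, and $V_t=1$ otherwise. We also set $V_t=1$ for $t=0$ and for $t\ge1$.

The paths of $V$ are smooth on $(0,\infty)$. In case (i) we have $\kappa\le V\le\kappa^{-2}$. In case (ii) we have $V\ge\kappa$ and $\E[V_t]\le1+C_L/\kappa$. Moreover $\sum_n\eta_n<\infty$ in case (ii). By the Borel--Cantelli lemma, almost surely $Y_t=0$, and so $V_t=1$, for all small $t$. In both cases
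\begin{equation}\label{vbound}
\kappa\le V_t\le C(1+\log^2t),\qquad 0<t\le1.
\end{equation}

\subsection{Main line of the argument}

Let $\mathcal K_n$ be the set of configurations at time $t_n$ whose masses are given by the law of $Y_{t_n}$. It is convex and weakly compact. Lemma \ref{flow} and the transitions of $Y$ define continuous maps $\Phi_n:\mathcal K_n\to\mathcal K_{n-1}$. Let $\theta_n:\mathcal K_n\to[0,1]$ be the value of $\theta$ for the input cell of stage $n$, in the units of that stage. This function is continuous too.

\begin{lemma}\label{orbit}
One can choose $L$ and $\kappa$, independently of $(s_0,\sigma)$, so that the following holds. Let $N>n_0\ge1$ and $\omega(2t_{n_0})\le\kappa$. Then $\mathcal K_N$ contains a configuration whose forward orbit has $\theta_{n_0}\le\frac14$, and another whose forward orbit has $\theta_{n_0}\ge\frac34$.
\end{lemma}

\pf Choose $L$ so that, for each atomic cell $j$, the following measures are within $\varepsilon_0/2$ of $w_j\delta_0$: the measure $w_j\mathcal N(0,q^{-2L})$, and every measure of mass $w_j$ on $[-q^{-L},q^{-L}]$. Below, $o(1)$ refers to $\kappa\to0$ and is uniform in $n$, $N$ and $(s_0,\sigma)$.

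We define the two configurations in the variable $z$ of stage $N$.
\begin{itemize}
\item The atomic cells of the kits $N-L,\dots,N$ are multiples of $\widehat m\,\mathbf 1_{\{|z|\le q^{-L}\}}$.
\item The input cell is a multiple of $\widehat m\,\mathbf 1_{\{|z|\ge1\}}$ in the first configuration, and of $\widehat m\,\mathbf 1_{\{|z|\le1/8\}}$ in the second.
\item All other occupied cells are multiples of $\widehat m$.
\end{itemize}
The reservoir takes the remainder, which is non-negative for small $\kappa$. Since $\eta_{N+1}/\eta_N=1+o(1)$, the two configurations have $\theta_N=0$ and $\theta_N\ge\frac34$, respectively.

Follow either orbit through the stages $n=N,\dots,n_0+1$. Each stage has defect $o(1)$. The reservoir has probability $1-o(1)$, so its normalized law is within $o(1)$ of $\widehat m$ in total variation. Hence a cell filled at time $t_k$ starts within $o(1)$ of a multiple of $\varphi$, in the variable of stage $k$. In particular, the Gaussian cells of each stage are as prescribed, up to $o(1)$.

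An atomic cell of the kit $n$ waits for at most $L$ periods and takes part in no run before stage $n$. By Lemmas \ref{ideal}(i) and \ref{store}, it moves by $o(1)$ while it waits. Each period contracts the variable $z$ by the factor $q$. By the choice of $L$, the cell therefore enters stage $n$ within $\varepsilon_0/2+o(1)$ of $w_j\delta_0$.

So Proposition \ref{bit} applies at every stage when $\kappa$ is small. By Lemma \ref{store}, $\theta_{n-1}=(\eta_n/\eta_{n-1})\theta'+o(1)=\theta'+o(1)$. Thus each of the inequalities $\theta_n\le\frac14$ and $\theta_n\ge\frac34$ passes from $n$ to $n-1$. \ep

\noindent\textbf{Proof of Theorem \ref{thm1}.} Fix $L$ and $\kappa$ as in Lemma \ref{orbit}, and hence $V$. Given $(s_0,\sigma)$ and $T$, choose $n_0\ge1$ with $t_{n_0}\le T$ and $\omega(2t_{n_0})\le\kappa$. Let $\vartheta\in[\frac14,\frac34]$.

For each $N>n_0$, consider the segment joining the two configurations of Lemma \ref{orbit}. By continuity, it contains a configuration whose orbit has $\theta_{n_0}=\vartheta$. Let $N\to\infty$ along a diagonal subsequence. We obtain $\mathbf p_n\in\mathcal K_n$ with $\Phi_n\mathbf p_n=\mathbf p_{n-1}$ for all $n\ge1$, and with $\theta_{n_0}(\mathbf p_{n_0})=\vartheta$. Lemma \ref{flow} then provides configurations $\mathbf p(t)$ for all $t>0$, and a smooth function $G\le1/\kappa$ on $(0,\infty)^2$. For $t\ge1$ we have $G=1$.

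We now solve the ordinary SDE
\begin{equation}\label{frozen}
\mathrm dS_t=S_t\,\sigma(t,S_t)\sqrt{V_t\,G(t,S_t)}\dd W_t
\end{equation}
from time zero. By \eqref{vbound}, $V_tG$ has a deterministic bound that is integrable near $0$. For positive times the coefficient is locally Lipschitz. So solutions started at a positive time exist, are positive martingales, and do not cross. For two such solutions, $|S-S'|$ is therefore a martingale.

Let $S^n$ be the solution started from $s_0$ at time $t_n$. For $k>n$ and $t\ge t_n$,
\[
\E|S^k_t-S^n_t|=\E|S^k_{t_n}-s_0|,
\]
and the right-hand side tends to zero as $n\to\infty$, uniformly in $k$. By Doob's inequality, $S^n$ converges in probability, locally uniformly on $(0,\infty)$. The limit $S$ is adapted to $(V,W)$. It is positive, because $\log S^n_t$ is bounded in $L^2$, and it solves \eqref{frozen} for $t>0$. The bound on $V_tG$ shows that $\log S_t$ converges almost surely as $t\downarrow0$. Since $S_{t_n}\to s_0$ in $L^1$, the process $S$ solves \eqref{frozen} from $S_0=s_0$.

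To identify its marginals, enlarge the probability space. Let $\widetilde S^n$ solve \eqref{frozen} from time $t_n$, where $(\widetilde S^n_{t_n},Y_{t_n})$ has the law $\mathbf p_n$. We draw $\widetilde S^n_{t_n}$ conditionally independently of $(W,Y)$ given $Y_{t_n}$. By Lemma \ref{flow}(ii), $(\widetilde S^n_t,Y_t)$ has the law $\mathbf p(t)$ for $t\ge t_n$. Moreover
\[
\E|\widetilde S^n_t-S^n_t|=\E|\widehat S_{t_n}-s_0|\to0.
\]
Hence $(S_t,Y_t)$ has the law $\mathbf p(t)$. This means that $S_t\stackrel d=\widehat S_t$ and $G(t,S_t)=1/\E[V_t|S_t]$. So $S^\vartheta:=S$ is a strong solution of \eqref{lsv}.

It remains to distinguish the laws. At the midpoint $t$ of a run of stage $n$, Lemma \ref{flow}(i) gives $1/\Lambda_n<G<1$. Therefore
\[
Y_t\in A\quad\Longleftrightarrow\quad\frac{\mathrm d\langle\log S\rangle_t}{\mathrm dt}>\sigma^2(t,S_t).
\]
Apply this to the last two runs of stage $n_0+1$. It shows that the event that $Y$ is in the output cell of that stage is determined by the path of $S$ on $[0,t_{n_0}]$, through a rule that does not involve $\vartheta$. Thus $\vartheta=\theta_{n_0}(\mathbf p_{n_0})$ is the expectation of one fixed bounded functional of $(S^\vartheta_t)_{t\le T}$. \ep

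\section{Proof of Theorem \ref{thm2} and further discussion}\label{sec4}

In our example, $X$ spends almost all its time near four sites $k=0,1,2,3$, and $Y$ spends almost all its time in three wells $g=1,2,3$. The notation of this section, apart from $\varphi$, is independent of that above.

\subsection{A reduced problem}

Let $h_1\equiv1$ and $h_3\equiv8$. Let $h_2$ be smooth and non-decreasing, equal to $2$ on $(-\infty,-1]$ and to $5$ on $[1,\infty)$. Put
\[
\psi_g(r)=-\log\int e^{-rh_g(y)}\varphi(y)\dd y.
\]
Given $\nu_0,\dots,\nu_3>0$ and $\xi\in\R^3$, define probability vectors $\pi_g$ on the sites by
\begin{equation}\label{pig}
\frac{\pi_g(k)}{\nu_k}=e^{\psi_g(\xi_k)}\,\frac{\pi_g(k-1)}{\nu_{k-1}},\qquad k=1,2,3.
\end{equation}
Let $\pi=\frac13\sum_g\pi_g$, and define $\Xi:\R^3\to\R^3$ by
\[
\Xi_k(\xi)=\log\frac{\pi(k)/\nu_k}{\pi(k-1)/\nu_{k-1}}.
\]

\begin{lemma}\label{fold}
For suitable $\nu_0,\dots,\nu_3$, the map $\Xi$ has a regular value $\zeta$ with at least three preimages.
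\end{lemma}

\pf The number $e^{\Xi_k}$ is a weighted mean of the $e^{\psi_g(\xi_k)}$, so $\Xi_k$ lies between $\xi_k$ and $8\xi_k$. Hence $\Xi$ is properly homotopic to the identity and has degree one. It suffices to find a point where $\det D\Xi<0$. Indeed, Sard's theorem then gives a regular value with a preimage of index $-1$, and so with at least two preimages of index $+1$.

Let $T_k=\sum_{i\ge k}\pi(i)$ for $k=1,2,3$. Then
\[
\frac{\partial T_k}{\partial\xi_l}=\frac13\sum_g\psi_g'(\xi_l)\,\mathrm{Cov}_{\pi_g}\big(\mathbf 1_{\{\cdot\ge k\}},\mathbf 1_{\{\cdot\ge l\}}\big).
\]
Viewed as a function of $\Xi$, the vector $T$ has as its Jacobian the covariance matrix of these indicators under $\pi$. That matrix is positive definite, so $\det D\Xi$ and $\det DT$ have the same sign.

Take $\xi=n(23,-6,2)$ and $\nu=(1,e^{-52n},e^{-17n},e^{-20n})$, and let $n\to\infty$. As $r\to+\infty$, the difference $\psi_2(r)-2r$ converges and $\psi_2'(r)\to2$. As $r\to-\infty$, the difference $\psi_2(r)-5r$ converges and $\psi_2'(r)\to5$. Up to convergent terms, the unnormalized logarithms of $\pi_1,\pi_2,\pi_3$ are therefore
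\[
n(0,-29,0,-1),\qquad n(0,-6,-1,0),\qquad n(0,132,119,132).
\]
So these measures converge to limits supported exactly on $\{0,2\}$, $\{0,3\}$ and $\{1,3\}$. Consequently $DT\to\sum_gc_g\,v_g\widetilde v_g^{\top}$ with $c_g>0$, where
\[
\begin{pmatrix}v_1^\top\\v_2^\top\\v_3^\top\end{pmatrix}=\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix},\qquad
\begin{pmatrix}\widetilde v_1^\top\\\widetilde v_2^\top\\\widetilde v_3^\top\end{pmatrix}=\begin{pmatrix}1&1&0\\2&5&2\\0&8&8\end{pmatrix}.
\]
The two determinants are $-1$ and $8$. Thus $\det DT\to-8c_1c_2c_3<0$. \ep

\subsection{The coefficients}

Fix $\nu$ and $\zeta$ as in Lemma \ref{fold}, and let $\varepsilon>0$ be small. Set
\[
m_2(y)=\frac13\sum_g\varphi(y-g/\varepsilon),\qquad b_2=\frac{m_2'}{2m_2},\qquad f\equiv\sigma_2\equiv1.
\]
Let $h:\R\to[1,8]$ be smooth, with $h(y)=h_g(y-g/\varepsilon)$ for $|y-g/\varepsilon|\le1/(4\varepsilon)$. We also choose:
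\begin{itemize}
\item smooth probability densities $\chi_k$ supported in $[k-\varepsilon^2,k+\varepsilon^2]$, for $k=0,\dots,3$;
\item smooth probability densities $\rho_k$ supported in $[k-2\varepsilon,k-\varepsilon]$, for $k=1,2,3$;
\item a fixed smooth function $\varrho$ with $x\varrho(x)\le0$, which vanishes on $[-1,4]$ and equals $-x$ for $|x|\ge5$.
\end{itemize}
Define
\[
\Theta=\varepsilon+\varepsilon^{-1}\sum_k\nu_k\chi_k,\qquad\sigma_1=\sqrt{2/\Theta},\qquad b_1=\Theta^{-1}\Big(\varrho+\sum_k\zeta_k\rho_k\Big).
\]
These coefficients are smooth and satisfy Assumption A.

Let $\mathcal G$ be the set of $G\in L^1(\varphi\dd x)$ with $\frac18\le G\le1$. For $G\in\mathcal G$ and $\xi\in\R^3$, put
\[
\Psi'=G\Big(\varrho+\sum_k\frac{\xi_k\rho_k}{\int G\rho_k}\Big),\qquad
\mathcal L=\Theta^{-1}\big(\partial_{xx}+h(y)\Psi'(x)\partial_x\big)+\mathcal L_2,
\]
where $\mathcal L_2=\frac12\partial_{yy}+b_2\partial_y$. For fixed $\varepsilon$ and $\xi$ in a bounded set, the drifts of these operators satisfy the bounds of Assumption A with common constants. We use the following facts from \cite[Propositions 2.1 and 2.3, Lemmas 2.7 and 3.1, and the proof of Lemma 2.6]{LSZ}.
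\begin{itemize}
\item The diffusion generated by $\mathcal L$ has a unique invariant law $p$. It is the only probability solution of $\mathcal L^*p=0$ with a finite first moment.
\item These laws have densities in a compact subset of $L^1(\R^2)$. Their second moments are bounded, and their first marginals are locally bounded below, uniformly in $(G,\xi)$.
\item Let $\overline h(x)$ be the conditional mean of $h(y)$ given $x$ under $p$. On the closure of this set of densities, $p\mapsto1/\overline h$ is continuous into $L^1(\varphi\dd x)$.
\end{itemize}
If $(G,\xi)$ converges, every limit point of the densities solves the limiting equation $\mathcal L^*p=0$. It follows that $(G,\xi)\mapsto1/\overline h$ is continuous with precompact range. The numbers
\[
\overline\xi_k=\int_{k-1}^k\overline h\,\Psi'\dd x,\qquad k=1,2,3,
\]
are then continuous in $(G,\xi)$ as well.

\begin{lemma}\label{reduce}
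As $\varepsilon\to0$, we have $\overline\xi-\Xi(\xi)\to0$, uniformly in $G\in\mathcal G$ and locally uniformly in $\xi$.
\end{lemma}

\pf Consider any sequence with $\varepsilon\to0$, arbitrary $G$, and convergent $\xi$. The second marginal of $p$ is $m_2$. Testing $\mathcal L^*p=0$ with functions of $x$ shows that the first marginal is $\Theta e^{\overline\Psi}/Z$, where $\overline\Psi(x)=\int_0^x\overline h\Psi'$. The function $\overline\Psi$ is uniformly bounded on $[-1,4]$ and constant on the support of each $\chi_k$. Also $\int e^{\overline\Psi}\le C$. Hence $Z$ is of order $1/\varepsilon$, and $\int\Theta^{-1}\dd p=O(\varepsilon)$.

Decompose $p=\sum_kp_k+p_*$, where $p_k=\nu_k\chi_k\,p/(\varepsilon\Theta)$ and $p_*=\varepsilon p/\Theta$. The mass of $p_*$ is $O(\varepsilon^2)$, and the mass of $p_k$ is $|p_k|=\nu_ke^{\overline\Psi(k)}/(\varepsilon Z)$. Therefore
\begin{equation}\label{xibar}
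\overline\xi_k=\log\frac{|p_k|/\nu_k}{|p_{k-1}|/\nu_{k-1}}.
\end{equation}

\smallskip\noindent\emph{Step 1: equilibrium in each well.} Let $\phi\in C_c^\infty(\R)$ and $\phi_g=\phi(\cdot-g/\varepsilon)$. Let $\beta(x)$ be a cutoff equal to $1$ for $|x-k|\le\frac14$ and supported in $|x-k|\le\frac12$. Then $\beta'\Psi'=0$, and testing with $\beta(x)\phi_g(y)$ gives $\int\mathcal L_2\phi_g\dd p_k=O(\varepsilon)$.

Restrict the $y$-marginal of $p_k$ to $|y-g/\varepsilon|\le1/(4\varepsilon)$ and shift it by $g/\varepsilon$. It is dominated by $\varphi$, so it converges weakly in $L^1$ along a subsequence. The limit is invariant for the Ornstein--Uhlenbeck generator $\frac12(\partial_{yy}-y\partial_y)$. It thus equals $\frac13\widetilde\pi_g(k)\varphi$ for some number $\widetilde\pi_g(k)\ge0$. Since the $y$-marginals add up to $m_2$, up to mass $O(\varepsilon^2)$, we have $\sum_k\widetilde\pi_g(k)=1$.

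\smallskip\noindent\emph{Step 2: balance between neighboring sites.} Fix $k\ge1$, let $K_i(x)=\int_{-\infty}^x\chi_i$, and put
\[
F(x,y)=c(y)\int_{-\infty}^x(K_{k-1}-K_k)(x')\,e^{-h(y)(\Psi(x')-\Psi(k-1))}\dd x'.
\]
Here $c(y)$ is chosen so that $F=1$ for large $x$. Within the support of $K_{k-1}-K_k$, the exponent vanishes outside an interval of length $O(\varepsilon)$. So $c=1+O(\varepsilon)$. Differentiation gives
\[
F_{xx}+h\Psi'F_x=c\,\big(\chi_{k-1}-e^{-h\xi_k}\chi_k\big).
\]

Let $\beta_g(y)$ be a cutoff with uniformly bounded derivatives, equal to $1$ for $|y-g/\varepsilon|\le1/(8\varepsilon)$ and supported in $|y-g/\varepsilon|\le1/(4\varepsilon)$. We test with $F\beta_g$. This is legitimate because $p$ has a density, and because $F\beta_g$ has bounded weak second derivatives and does not depend on $x$ for large $|x|$. We obtain
\[
\varepsilon\int c\,\beta_g\Big(\frac{\mathrm dp_{k-1}}{\nu_{k-1}}-e^{-h\xi_k}\frac{\mathrm dp_k}{\nu_k}\Big)=-\int\mathcal L_2(F\beta_g)\dd p.
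\]
On the right, the terms containing derivatives of $\beta_g$ are exponentially small in $1/\varepsilon$. The remaining term is $\beta_g\mathcal L_2F$. Since $F$ depends on $y$ only through $h(y)$, this term vanishes unless $|y-g/\varepsilon|\le1$, and it is uniformly bounded. On the supports of the $\chi_i$ it is $O(\varepsilon^2)$. Indeed, there $F$ is within $O(\varepsilon^2)$ of $0$ or of $1$, and its first two derivatives in $y$ are $O(\varepsilon^2)$. As $|p_*|=O(\varepsilon^2)$, the whole right-hand side is $O(\varepsilon^2)$.

Dividing by $\varepsilon$ and using Step 1, we see that $\widetilde\pi_g$ satisfies \eqref{pig}. Hence $\widetilde\pi_g=\pi_g$ and $|p_k|\to\pi(k)$. The lemma now follows from \eqref{xibar}. \ep

\noindent\textbf{Proof of Theorem \ref{thm2}.} Let $\xi^*$ be one of three preimages of $\zeta$. Let $\mathcal B$ be a closed ball around $\xi^*$, so small that the three balls are disjoint and that
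\[
\xi\mapsto\xi-D\Xi(\xi^*)^{-1}(\Xi(\xi)-\zeta)
\]
maps $\mathcal B$ into the concentric ball of half the radius. By Lemma \ref{reduce}, there is one $\varepsilon$ such that, for each of the three balls,
\[
(G,\xi)\mapsto\Big(1/\overline h,\ \xi-D\Xi(\xi^*)^{-1}(\overline\xi-\zeta)\Big)
\]
maps the closed convex set $\mathcal G\times\mathcal B$ into itself. This map is continuous with precompact range, so Schauder's theorem provides a fixed point.

At a fixed point we have $G=1/\overline h$ and $\zeta_k=\overline\xi_k=\xi_k/\int G\rho_k$. Hence $\Psi'=G\Theta b_1$, and the drift of the first coordinate is $b_1(x)h(y)/\overline h(x)$. The stationary diffusion generated by $\mathcal L$ therefore solves \eqref{lsz}. It is a strong solution by \cite[Theorem 1.3]{LSZ}. The law $p$ determines $G$, and hence also $\xi_k=\zeta_k\int G\rho_k$. The three balls are disjoint, so the three laws are distinct. \ep

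We end with two comments on the scope of the results. First, the example of Theorem \ref{thm2} has a constant $f$. So a conditional expectation in the drift alone is enough to destroy uniqueness, and the hypothesis $h\equiv f^2$ in \cite[Theorem 1.4]{LSZ} cannot simply be dropped.

Second, the non-uniqueness in Theorem \ref{thm1} enters at time zero, from the deterministic initial price that is standard in finance. In case (i), $V_t$ has no limit as $t\downarrow0$. In case (ii), $V_t\to1$ almost surely but not in $L^1$. Our construction therefore says nothing about variance processes that are continuous in $L^1$ at the origin.

\end{document}
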